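# A CONVEX MARRIAGE OF POISSON AND LEBESGUE IN HIGH DIMENSIONS

Claude

*Autonomous unpublished manuscript*

The Voronoi cells of a Poisson process in $\mathbb R^d$ are convex, and each contains its own point of the process, but their volumes differ. Several invariant rules are known which give every point the same volume. Each of them gives up either convexity or the property that a point lies in its own cell.

We prove that in all sufficiently high dimensions neither has to be given up. There is an isometry-invariant tiling of $\mathbb R^d$ by convex polytopes of unit volume, one for each Poisson point, in which every point belongs to its own polytope. The diameter of a typical cell has tail at most of order $r^{-cd}$. We do not know whether such a tiling exists in two or three dimensions.

**1. Introduction.** Let $\mathcal L$ denote Lebesgue measure, and let $\Xi$ be a discrete subset of $\mathbb R^d$. As in Hoffman, Holroyd and Peres [6], points of $\Xi$ are *centers* and points of $\mathbb R^d$ are *sites*.

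*Definition of a fair convex tiling.* A *fair convex tiling* for $\Xi$ is a family $(\Gamma_\xi)_{\xi\in\Xi}$ of compact convex sets, called *cells*, which have disjoint interiors, cover $\mathbb R^d$, and satisfy
$$\xi\in\Gamma_\xi\quad\text{and}\quad\mathcal L\Gamma_\xi=1\qquad\text{for all }\xi\in\Xi .$$
The same definition applies with a cube in place of $\mathbb R^d$. Such a tiling gives an allocation with appetite 1 in the sense of [6]. The territory of $\xi$ is the interior of $\Gamma_\xi$ together with $\xi$, a convex set containing no other center.

The stable allocation was introduced in [6] as a fair substitute for the Voronoi tessellation. Its territories may be disconnected, and Open Problem (iv) of [6] asks whether, for a planar Poisson process, another fair rule avoids this. Krikun [11] showed that one does, and Holroyd and Martin [7] obtained territories which are also bounded.

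For $d\ge3$ more is known. The gravitational allocation of Chatterjee, Peled, Peres and Romik [4] has connected territories containing their centers, but they are not convex. Markó and Timár [12] constructed an allocation with the best possible tail. The optimal transport of Huesmann and Sturm [9] has convex polytopes as cells, but a center need not lie in its own cell. To our knowledge, no invariant fair convex tiling for a Poisson process was known in any dimension.

THEOREM 1 (Fair convex tilings). *There are absolute constants $d_0<\infty$ and $c>0$ with the following property. Let $d\ge d_0$, and let $\Xi$ be a Poisson process of intensity 1 in $\mathbb R^d$. There exists a random fair convex tiling for $\Xi$ such that:*

(i) *the joint law of the centers and their cells is invariant under all isometries;*

(ii) *a.s. every bounded set meets finitely many cells, and every cell is a polytope;*

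(iii) *the diameter $Y$ of the cell containing the origin satisfies $\mathbf P(Y>r)\le Cr^{-cd}$ for all $r>0$, where $C=C(d)$.*

In a cube, existence is a topological matter. Any $N$ points in a cube of volume $N$ admit a fair convex tiling when $d\geq 2$, by the convex equipartition theorems [1, 3, 10, 13]. These theorems give no control of shape. If the points lie near a corner, most cells must be needles whose length is comparable to the side of the cube. To pass to infinite volume we need the following estimate for random points.

THEOREM 2 (Uniform bound in a cube). *Let $d\ge d_0$, and place $N$ independent uniform centers in a cube of volume $N$. There is a fair convex tiling of the cube, depending measurably on the centers, such that*
$$\frac1N\,\mathbf E\,\#\{\xi:\operatorname{diam}\Gamma_\xi>r\}\le Cr^{-cd}\qquad\text{for all }r>0,$$
*where $C$ depends only on $d$.*

The proof repeatedly cuts convex sets so that each part has as many centers as it has volume. One cannot choose a well-placed wall and then correct the count by moving it slightly, since a moving wall gains centers and volume at the same average rate. Instead we combine two kinds of cut. A *forced cut* always exists, but may make the parts thinner. A *cross cut* shortens the longest direction, but exists only when a certain random walk changes sign.

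We regard $\mathbb R^d$ as a product of planes, and make each cut within one factor. Seen from any other factor, the cut replaces the centers by a random subsample and leaves the geometry unchanged. This gives the other factor a new random walk, and so a new chance of a cross cut. A forced cut thus harms one factor and helps all the others. When there are many factors, the help outweighs the harm.

REMARKS. (i) Theorem 1 falls short of a complete answer. We have not computed $d_0$, and the method does not reach $d=2$ or $3$. The tiling uses randomness beyond $\Xi$, and its tail bound is weaker than those in [4, 12]. We also prove nothing here about the critical tail exponent of the stable allocation.

(ii) Some restriction on $d$ is necessary. On the line the cells would be consecutive unit intervals, and a Poisson process leaves some of these empty.

(iii) The passage from Theorem 2 to Theorem 1 follows the limiting argument used for matchings by Holroyd, Pemantle, Peres and Schramm [8]. The other outside ingredients are the three-cutting theorem of [1] and standard estimates for empirical processes. They are stated where they are used.

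**2. Fair cuts.** In this section we describe the two kinds of cut within one factor.

A *sample* is a pair $(K,S)$, where $K$ is a compact convex polygon in $\mathbb R^2$ or a compact interval in $\mathbb R$, with nonempty interior, and $S\subseteq K$ is finite and nonempty. In the planar case we assume that no three points of $S$ are collinear. We write $n=\#S$, and $\mu$ for the uniform probability measure on $K$. The *size* $s(K)$ is the perimeter of a polygon or the length of an interval. For a polygon we also put
$$w(K)=s(K)/\mathcal LK.$$

A *fair cut* divides $(K,S)$ into two or three samples $(K^a,S^a)$, called its *parts*. The sets $K^a$ have disjoint interiors and union $K$, the sets $S^a$ partition $S$, and $\#S^a=n\mu(K^a)$. A point on a common boundary may be given to any part containing it.

For a unit vector $e$ and $u\in(0,1)$, let $H_e(u)$ be the closed half-plane (or half-line) with outer normal $e$ and $\mu$-measure $u$. Define the *profile*
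$$Z_e(u)=\#(S\cap H_e(u))-un .$$
It is right-continuous and jumps only upward. Hence, for $u\le u'$,

(1) $\qquad$ if $Z_e(u)\ge0\ge Z_e(u')$, then $Z_e$ has a zero in $[u,u']$.

Every zero gives a fair cut into two parts.

LEMMA 3 (Forced cuts). *Every planar sample with $n\ge2$ has a fair cut. If $n\ge12$, it has one in which each part has between $n/4$ and $3n/4$ points.*

We use the three-cutting theorem of Bespamyatnikh, Kirkpatrick and Snoeyink [1], in the following form. Let $n_1,n_2,n_3,t$ be positive integers and $n=n_1+n_2+n_3$. Let $S$ and $G$ be disjoint planar sets of $n$ and $tn$ points, with no three points of $S\cup G$ collinear. Suppose that, for each $a$, every open half-plane containing exactly $tn_a$ points of $G$ contains fewer than $n_a$ points of $S$. Then the plane can be partitioned into three convex sets, the $a$th of which contains $n_a$ points of $S$ and $tn_a$ points of $G$.

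PROOF OF LEMMA 3. Let $I$ be the set of positive members of $\{\lfloor n/3\rfloor,\lceil n/3\rceil\}$. Each is at most $n/2$.

Suppose first that some $H_e(j/n)$ with $j\in I$ contains at least $j$ points of $S$. This always holds when $n=2$. Fix such a $j$ and consider the sets
$$\{e:\#(S\cap H_e(j/n))\ge j\},\qquad\{e:\#(S\cap\operatorname{int}H_e(j/n))\le j\}.$$
They are closed, they cover the circle, and the first is nonempty. If the second is nonempty too, they have a common element $e$. We cut along the boundary of $H_e(j/n)$, and share the points on this line so that the parts have $j$ and $n-j$ points. If the second set is empty, then $Z_e(j/n)>0>Z_e(1-j/n)$ for any $e$. Now (1) gives a fair cut whose parts have at least $j$ points.

In the remaining case $n\ge3$, and we may write $n=n_1+n_2+n_3$ with each $n_a\in I$. Choose sets $G_t\subset K$ of $tn$ points, in general position with $S$, whose empirical measures converge to $\mu$ uniformly over convex sets. (Perturbed fine grids will do.) The hypothesis of the three-cutting theorem holds for all large $t$, since otherwise a limit of offending half-planes would put us in the first case.

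Intersect the closures of the three resulting sets with $K$. Along a subsequence these converge in the Hausdorff metric, and the induced partition of $S$ is constant. The limits are convex, cover $K$, contain their shares of $S$, and have $\mu$-measures $n_a/n$. Their interiors are therefore disjoint. Separating them by lines shows that they are polygons.

In all cases each part has at least $\lfloor n/3\rfloor$ points, which gives the last assertion. $\square$

For each planar sample with $n\geq2$, fix a cut as in Lemma 3 and call it the *forced cut*. For each $K$, fix a unit vector $e=e(K)$ parallel to a diameter. Both choices are from closed families with compact nonempty sections, so they can be made measurably. Call $(K,S)$ *ripe* if
$$Z_e(1/3)\ge0\ge Z_e(2/3).$$
The *cross cut* of a ripe sample is the fair cut at the first zero of $Z_e$ in $[1/3,2/3]$.

Finally, define the *discrepancy*
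$$D(K,S)=n^{-1/2}\sup_A|\#(S\cap A)-n\mu(A)|,$$
where the supremum is over all convex sets $A\subseteq K$.

LEMMA 4 (Effect of a cut). *Let $\lambda=59/60$.*

(i) *Each part of a cross cut has size at most $\lambda s(K)$.*

(ii) *For a planar sample, $\sum_a\mu(K^a)w(K^a)$ is at most $3w(K)$ for any fair cut, and at most $w(K)+13/s(K)$ for a cross cut.*

(iii) *A part of a fair cut having at least $n/4$ points has discrepancy at most $2D(K,S)$.*

PROOF. (i) This is clear for an interval. For a polygon, let $\ell$ be the diameter, let $h$ be the greatest length of a chord perpendicular to $e$, and let $h_0\le h\le\ell$ be the length of the cut. By convexity, $\mathcal LK\ge h\ell/2$. Each part has area at least $h\ell/6$, so it reaches distance at least $\ell/6$ from the cutting line. Its share of the boundary of $K$ therefore has length at least
$$\sqrt{h_0^2+\ell^2/9}\ge h_0+\ell/19 .$$
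Hence the other part has perimeter at most $s(K)-\ell/19$. Now use $s(K)\le\pi\ell$.

(ii) The sum equals $\sum_as(K^a)/\mathcal LK$. The first bound follows from $s(K^a)\le s(K)$. For a cross cut the sum is $w(K)+2h_0/\mathcal LK$, and $2h_0/\mathcal LK\le4/\ell\le13/s(K)$.

(iii) Let $A\subseteq K^a$ be convex. The number $\#(S^a\cap A)$ lies between $\#(S\cap A\cap\operatorname{int}K^a)$ and $\#(S\cap A)$. These are counts of $S$ in two convex sets of equal measure. The part has the same number of points per unit measure as the whole, so the supremum in the definition of $D$ does not increase. The normalizing factor at most doubles. $\square$

**3. Random subsamples.** We next show that passing to a small random subsample reduces a large discrepancy, and gives a definite chance of ripeness. All constants in this section are absolute.

Let $(K,S)$ be a fixed sample, and let $S'$ be a uniformly random subset of $S$ with $n'=\theta n\ge1$ elements.

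LEMMA 5 (Discrepancy). *There is a constant $C_0\ge1$ such that*
$$\mathbf ED(K,S')\le C_0\bigl(1+\sqrt\theta\,D(K,S)\bigr).$$
*If instead $S'$ consists of $n'$ independent uniform points of $K$, then $\mathbf ED(K,S')\le C_0$.*

LEMMA 6 (Ripeness). *There are constants $q\in(0,1)$ and $n_0\ge12$ such that, if*
$$n'\ge n_0,\qquad\theta\le1/2,\qquad\sqrt\theta\,D(K,S)\le1,$$
*then $(K,S')$ is ripe with probability at least $q$.*

PROOF OF LEMMA 6. Otherwise there is a sequence of examples satisfying the last two conditions, in which $n'\to\infty$ and the probability of ripeness tends to 0. Since $D(K,S)/\sqrt n\le1/\sqrt{n'}$, the proportions of $S$ in $H_e(1/3)$ and $H_e(2/3)$ tend to $1/3$ and $2/3$.

Let $Z'$ be the profile of $S'$ in direction $e$. The vector $(Z'(1/3),Z'(2/3))/\sqrt{n'}$ has its mean in $[-1,1]^2$. Pass to a subsequence along which the mean converges and $\theta\to\theta_0\le1/2$. By the central limit theorem for the multivariate hypergeometric distribution, the vector converges in law to a Gaussian vector with covariance
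$$\frac{1-\theta_0}9\begin{pmatrix}2&1\\1&2\end{pmatrix}.$$
The limit gives positive probability to $(0,\infty)\times(-\infty,0)$, a contradiction. $\square$

Lemma 5 is proved by the usual chaining method, from two known facts.

First, the nonempty compact convex subsets of a disc of radius 2 have a $\delta$-net in the Hausdorff metric with at most $\exp(C\delta^{-1/2})$ members, for $0<\delta\le 1$ (Bronshtein [2]).

Second, let $\nu'$ be the empirical measure of $n'$ independent draws from a probability measure $\nu$. If $\mathcal G$ is a finite family of functions with $|f|\le1$ and $\nu(f^2)\le\sigma^2$, then

(2) $$\sqrt{n'}\;\mathbf E\max_{f\in\mathcal G}|\nu'(f)-\nu(f)|\le C\left(\sigma\sqrt{\log(1+\#\mathcal G)}+\frac{\log(1+\#\mathcal G)}{\sqrt{n'}}\right).$$

This is a consequence of Bernstein's inequality; see [14], Lemma 19.33. It remains true for draws without replacement from a finite set, because exponential moments are then no larger ([5], Theorem 4).

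PROOF OF LEMMA 5. For each integer $l\ge0$ there is a family $\mathcal A_l$ of at most $\exp(C2^{l/2})$ convex subsets of $K$ with the following property. Every convex $A\subseteq K$ satisfies
$$A_l^-\subseteq A\subseteq A_l^+,\qquad\mu(A_l^+\setminus A_l^-)\le2^{-l},$$
for some $A_l^\pm\in\mathcal A_l$. This is clear for an interval.

For a polygon, apply an affine map so that $K$ lies between concentric discs of radii 1 and 2. Take a $\delta$-net as above. For each member $F$, include the convex sets
$$\{x\in K:\operatorname{dist}(x,\mathbb R^2\setminus F)>\delta\},\qquad\{x\in K:\operatorname{dist}(x,F)\le\delta\}.$$
They differ in area by $O(\delta)$, and they enclose between them every convex $A\subseteq K$ whose closure is within $\delta$ of $F$. Include the empty set too, and take $\delta$ to be a small multiple of $2^{-l}$. We may take $A_0^-=\varnothing$ always.

The lemma is trivial for $n'=1$, so assume $n'\geq2$. Let $\nu$ and $\nu'$ be the empirical probability measures of $S$ and $S'$, and let $\eta=D(K,S)/\sqrt n$. In the case of independent points, put $\nu=\mu$ and $\eta=0$. In either case $|\nu(A)-\mu(A)|\le\eta$ for convex $A$. Let $L$ be the least integer with $2^L\ge\sqrt{n'}$. Then

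(3) $$D(K,S')\le1+\eta\sqrt{n'}+\sqrt{n'}\max_{B\in\mathcal A_L}|\nu'(B)-\nu(B)|.$$

For $B\in\mathcal A_L$, put $B_L=B$ and $B_l=B_l^-$ for $l<L$. Thus
$$\mathbf 1_B=\sum_{l=1}^Lf_l,\qquad f_l=\mathbf 1_{B_l}-\mathbf 1_{B_{l-1}}.$$
As $B$ varies, $f_l$ takes at most $\exp(2C2^{l/2})$ values. Also $|f_l|\le1$, and
$$\nu(f_l^2)\le\nu(B\setminus B_l)+\nu(B\setminus B_{l-1})\le3\cdot2^{-l}+4\eta .$$
By (2), the last term of (3) has expectation at most
$$C\sum_{l=1}^L\left(2^{-l/4}+\sqrt\eta\,2^{l/4}+\frac{2^{l/2}}{\sqrt{n'}}\right)\le C'\bigl(1+\sqrt\eta\,(n')^{1/8}\bigr)\le C'\bigl(2+\eta\sqrt{n'}\bigr).$$
Finally, $\eta\sqrt{n'}$ equals $\sqrt\theta\,D(K,S)$ in the first case and 0 in the second. $\square$

**4. The cutting algorithm.** Let $k=\lfloor d/2\rfloor$ and $m=\lceil d/2\rceil$. Write $\mathbb R^d=E_1\times\cdots\times E_m$, where $E_1,\dots,E_k$ are coordinate planes and, if $d$ is odd, $E_m$ is a line. Place $N$ independent uniform centers in $Q=[0,R_0]^d$, where $R_0^d=N$. Almost surely their projections to each factor are distinct, with no three collinear in any planar factor.

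A *block* is a pair $(K,S)$, where $K=K_1\times\cdots\times K_m$ is a product of convex polygons and possibly an interval, and $S\subseteq K$ is a set of centers with $\#S=\mathcal LK$. Its projections $(K_j,S_j)$ are samples. A fair cut of $(K_j,S_j)$ divides the block into two or three blocks, and leaves the sets $K_l$ with $l\ne j$ unchanged. Call a block *active* if it has at least $n_0$ centers.

With $C_0$, $q$ and $n_0$ as in Section 3, put
$$\kappa=\frac q{32C_0},\qquad\varepsilon=\frac\kappa4,$$
and fix an integer $M$ with $(3/4)^M\le\varepsilon^2$. These are absolute constants. Now define
$$T=\left\lfloor\frac{k-1}{M+2}\right\rfloor,\qquad p=\frac{T\log(1+q/8)}{\log6},\qquad R_i=6^{-i/T}R_0 .$$
Since $p$ grows linearly in $d$, we may choose $d_0$ and $c\in(0,1/4]$ so that, for $d\ge d_0$,

(4) $$T\ge1,\qquad\lambda^p\le\tfrac12,\qquad p\ge2cd .$$

From now on $d\ge d_0$, and $C$ denotes constants depending only on $d$.

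*The algorithm.* Start with the single block consisting of $Q$ and all the centers. Each *round* $i=1,2,\dots$ consists of *turns* $j=1,\dots,m$. Turn $j$ of round $i$ has two steps.

(a) In each active block for which $s(K_j)>R_i$ and $(K_j,S_j)$ is ripe, make the cross cut of $(K_j,S_j)$.

(b) If $j\le k$ and $j\equiv i\pmod T$, then in each block which is now active, make the forced cut of $(K_j,S_j)$.

Each of these cuts leaves between $1/4$ and $3/4$ of the centers in every part. Step (b) applies in at least one turn of each round, so after finitely many rounds no block is active. We then divide each block into blocks with one center, by repeated use of Lemma 3 in the first factor. This produces a fair convex tiling of $Q$.

Let $U$ be uniform in $Q$ and independent of the centers. At each stage, call the block containing $U$ the *tagged block*. Its *history* is the sequence of its projections $(K_j,S_j)_{j\le m}$ so far. The history does not record which points of the different sets $S_j$ belong to the same center.

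LEMMA 7 (Other factors subsample). *Fix $i\ge1$ and $j\le m$. Let $(K_j,S_j)$ be the $j$th projection of the tagged block at the end of turn $j$ of round $i$. Let $(K_j,S_j')$ be its projection at the start of turn $j$ of round $i+1$. Given the history up to the earlier time, and given $n'=\#S_j'$, the set $S_j'$ is a uniformly random $n'$-subset of $S_j$.*

*At the start of turn $j$ of round 1, given their number, the points of the $j$th projection are distributed as independent uniform points.*

PROOF. We claim that, given the history at any step, the centers of the tagged block form a uniformly random set among those which project bijectively onto every $S_l$. Moreover, $U$ is uniform in the block and independent of this set. Equivalently, for any fixed $l$, the bijections from $S_l$ to the other projections are independent and uniform, and independent of $U$.

The claim holds initially. A cut in factor $l$ is determined by the history, and $U$ selects a part with probability proportional to its volume, independently of the bijections. The images of the selected subset of $S_l$ are then independent uniform subsets of the other projections. Given these images, the restricted bijections are again independent and uniform. This proves the claim by induction.

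Between the two times in the lemma, all cuts are in factors other than $j$. The description just given shows that those factors evolve as a Markov chain which does not involve the points of $S_j$. Conditionally on that chain, $S_j$ is subsampled uniformly several times, to prescribed cardinalities. A uniform subset of a uniform subset is uniform, and the first assertion follows. The same argument from the initial time gives the second. $\square$

**5. Shapes of blocks.** In this section we prove Theorem 2. We show that after round $i$ the tagged block is neither much longer nor much thinner than $R_i$.

PROPOSITION 8 (Blocks are not long). *Fix $j\le m$. Let $A_i$ be the event that the tagged block is active at the start of turn $j$ of round $i$, and let $s_i=s(K_j)$ at the end of that turn. For all $i\ge1$,*
$$\mathbf E(s_i^p;A_i)\le CR_i^p .$$

PROPOSITION 9 (Blocks are not thin). *At the end of round $i$, the tagged block satisfies*
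$$\mathbf E\prod_{j\in J}w(K_j)\le CR_i^{-\#J}\qquad\text{for all }J\subseteq\{1,\dots,k\}.$$
*If $d$ is odd, then $K_m$ has length at least $R_i/3$.*

We first deduce the theorem.

PROOF OF THEOREM 2. We may assume $r\ge36d$. If $R_1<\sqrt r$, then $\operatorname{diam}Q\le6\sqrt{dr}\le r$ and there is nothing to prove. Otherwise let $i\ge1$ be the last round with $R_i\ge\sqrt r$, so that $R_i\le6\sqrt r$. Let $K$ be the tagged block at the end of round $i$.

The isoperimetric inequality gives $(\mathcal LK_j)^{-1/2}\le w(K_j)$ for $j\le k$. Proposition 9 therefore implies $\mathbf E(\mathcal LK)^{-1/2}\le CR_i^{-d/2}$. An inactive block has volume less than $n_0$, so
$$\mathbf P(K\text{ is inactive})\le CR_i^{-d/2}.$$
If $K$ is active, then the tagged block was active at every earlier step. Also $\operatorname{diam}K\le\sum_js(K_j)$. Proposition 8 and (4) now give

(5) $$\mathbf P(\operatorname{diam}K>r)\le CR_i^{-d/2}+Cm(mR_i/r)^p\le C'(r^{-d/4}+r^{-p/2})\le2C'r^{-cd}.$$

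The final cell containing $U$ lies in $K$. Since all cells have volume 1, it is a uniform choice among the $N$ cells. $\square$

PROOF OF PROPOSITION 8. Let $D_i$ be the discrepancy of the $j$th projection of the tagged block at the end of turn $j$ of round $i$. Put
$$V_i=\mathbf 1_{A_i}\,\max(s_i/R_i,1)^p\,(1+\kappa D_i).$$
A turn contains at most two cuts, so it multiplies the discrepancy by at most 4, by Lemma 4(iii). Since $s_1\le4R_0$, Lemmas 5 and 7 give $\mathbf EV_1\le C$. It now suffices to prove

(6) $$\mathbf EV_{i+1}\le(1-q/8)\,\mathbf EV_i+3 .$$

Let $\mathbf E'$ denote expectation under the conditioning in Lemma 7. If $n'<n_0$, then $V_{i+1}=0$. So suppose $n'\ge n_0$. Then the tagged block has been active throughout, and in particular $A_i$ holds.

Between the two turns it has undergone a forced cut in every planar factor $l>j$ with $l\equiv i$, and in every planar factor $l<j$ with $l\equiv i+1$, modulo $T$. There are at least $(k-1)/T-2\ge M$ of these. Hence the subsampling fraction satisfies $\theta\le\varepsilon^2\le1/2$. By Lemmas 4(iii) and 5,

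(7) $$\mathbf E'(\kappa D_{i+1})\le4\kappa C_0(1+\varepsilon D_i)=\frac q8(1+\varepsilon D_i).$$

Let $u=(s_i/R_{i+1})^p$. The choice of $p$ gives $(R_i/R_{i+1})^p=1+q/8$, so

(8) $$u(1+\kappa D_i)\le(1+q/8)V_i .$$

Suppose first that $u\le2$. Since $s_{i+1}\le s_i$, (7) gives
$$\mathbf E'V_{i+1}\le2+\frac q4(1+\varepsilon D_i)\le3+\frac12V_i .$$

Now suppose that $u>2$. Then $s_i>R_{i+1}$, so the cross cut is made whenever $(K_j,S_j')$ is ripe. By Lemma 4(i) and (4), the quantity $\max(s_{i+1}/R_{i+1},1)^p$ is then at most $u/2$. It is at most $u$ in any case. Therefore
$$V_{i+1}\le u\Bigl(1-\tfrac12\mathbf 1[\text{ripe}]+\kappa D_{i+1}\Bigr).$$
If $\varepsilon D_i\le1$, Lemma 6 applies, and together with (7) it gives
$$\mathbf E'V_{i+1}\le u(1-q/2+q/4).$$
If $\varepsilon D_i>1$, then (7) alone gives
$$\mathbf E'V_{i+1}\le2u\varepsilon D_i=\tfrac12u\kappa D_i .$$
In both cases, by (8),
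$$\mathbf E'V_{i+1}\le(1-q/4)\,u(1+\kappa D_i)\le(1-q/8)V_i .$$
This proves (6). $\square$

PROOF OF PROPOSITION 9. The interval factor, if present, is cut in round $l$ only when its length exceeds $R_l$, and it keeps at least a third of that length. This gives the last assertion.

For $j\le k$, define a deterministic number $\bar w_j$ which evolves along with the algorithm. Initially $\bar w_j=4/R_0$. At step (a) of turn $j$ of round $l$, add $13/R_l$ to it. At step (b) of that turn, multiply it by 3 if $j\equiv l\pmod T$. We claim that after every step

(9) $$\mathbf E\prod_{j\in J}w(K_j)\le\prod_{j\in J}\bar w_j\qquad\text{for all }J\subseteq\{1,\dots,k\}.$$

There is equality at the start. A step in turn $j$ changes no polygon except $K_j$. Given the history, the tagged site selects the part $K_j^a$ with probability $\mathcal LK_j^a/\mathcal LK_j$.

By Lemma 4(ii), the conditional mean of the new value of $w(K_j)$ is at most $w(K_j)+13/R_l$ in step (a), and at most $3w(K_j)$ when step (b) applies. These bounds also hold if no cut is made. Multiply them by the other terms of the product, and use (9) for $J$ and $J\setminus\{j\}$. This proves the claim by induction.

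In rounds $l,\dots,i$, the number $\bar w_j$ is tripled at most $(i-l)/T+1$ times. So at the end of round $i$,
$$\bar w_j\le\sum_{l=0}^i3^{(i-l)/T+1}\,\frac{13}{R_l}=\frac{39}{R_i}\sum_{l=0}^i2^{-(i-l)/T}\le\frac C{R_i}.\qquad\square$$

**6. Infinite volume.** Before taking a limit we record one more uniform estimate. Let $B(x,r)$ denote the open ball.

LEMMA 10 (Local finiteness). *Let $F_N$ be the number of cells meeting $B(U,1)$. The family $(F_N)_{N\ge1}$ is tight.*

PROOF. Let $r\ge36d$. If $R_1<\sqrt r$, then $F_N\le N\le r^d$. Otherwise take $i$ and $K$ as in the proof of Theorem 2.

In a convex polygon, the set of points within distance 1 of the boundary has area at most the perimeter. Given $K$, the site $U$ is uniform in $K$. So by Proposition 9,
$$\mathbf P\bigl(B(U,1)\not\subseteq K\bigr)\le\sum_{j\le k}\mathbf Ew(K_j)+\frac6{R_i}\le Cr^{-1/2}.$$
If $B(U,1)\subseteq K$ and $\operatorname{diam}K\le r$, then $F_N\le\mathcal LK\le r^d$. With (5), this gives $\mathbf P(F_N>r^d)\le C(r^{-1/2}+r^{-cd})$. $\square$

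PROOF OF THEOREM 1. Let $\mathcal K$ be the space of compact convex sets of volume 1 containing the origin, with the Hausdorff metric. For each $r$, its members of diameter at most $r$ form a compact set. We encode the tiling of $Q$, seen from $U$, as a point process on $\mathbb R^d\times\mathcal K$:
$$\Lambda_N=\sum_\xi\delta_{(\xi-U,\ \Gamma_\xi-\xi)}.$$
Let $B$ be a bounded Borel set. Given the tiling, each $\xi-U$ lies in $B$ with probability at most $\mathcal LB/N$. Hence $\mathbf E\Lambda_N(B\times\mathcal K)\le\mathcal LB$, and Theorem 2 gives

(10) $$\mathbf E\Lambda_N(B\times\{\operatorname{diam}>r\})\le Cr^{-cd}\,\mathcal LB .$$

Thus a subsequence of $(\Lambda_N)$ converges in law, for the vague topology, to a point process $\Lambda$. By (10), the projections to $\mathbb R^d$ converge to the projection of $\Lambda$. The latter is therefore a Poisson process $\Xi$ of intensity 1.

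For fixed $x$, the total variation distance between $U$ and $U+x$ tends to 0, so $\Lambda$ is translation-invariant. An atom $(\xi,\Gamma)$ of $\Lambda$ defines a convex cell $\Gamma_\xi=\xi+\Gamma$ of volume 1 containing $\xi$.

These cells have disjoint interiors, since an overlap would also occur in all sufficiently close configurations. The number of cells meeting $B(0,1)$ is the $\Lambda$-measure of an open set, so it is lower semicontinuous. By Lemma 10 it is a.s. finite. By invariance, a.s. every bounded set meets finitely many cells.

The cells have intensity 1 and volume 1, so the expected number whose interiors contain a given site is 1. That number is at most 1, and hence equals 1 a.s. Thus almost every site is covered. The union of the cells is closed, by local finiteness, so it is all of $\mathbb R^d$.

Next, a cell $\Gamma_\xi$ meets finitely many other cells, and together with them it covers a neighborhood of itself. For each of these cells, choose a closed half-space containing $\Gamma_\xi$ whose interior misses that cell. The intersection of the half-spaces is convex, contains $\Gamma_\xi$, and agrees with $\Gamma_\xi$ in a neighborhood of $\Gamma_\xi$. It therefore equals $\Gamma_\xi$. This proves (ii).

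Since cells have volume 1, the probability $\mathbf P(Y>r)$ equals the intensity of centers whose cells have diameter greater than $r$. Applying (10) with $B$ open, and using lower semicontinuity, we obtain (iii).

Finally, apply an independent uniformly random orthogonal transformation to the centers and cells. This preserves all the properties already proved, and gives (i). $\square$

**Open problems.**

(i) *Low dimensions.* Does a Poisson process in two or three dimensions have an invariant fair convex tiling? In the plane, any such tiling has $\mathbf EY=\infty$; see [8].

(ii) *Factors.* Can the tiling be an equivariant function of the centers alone?

(iii) *Optimal tails.* Can one have $\mathbf Ee^{aY^d}<\infty$ for some $a>0$, as in [12]? Or does requiring convex cells which contain their centers force a heavier tail?
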